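\documentclass{article}

\usepackage{microtype}
\usepackage{mathtools,amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}
\usepackage{hyperref}

\title{The Price of Batching in Adversarial Structured Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\acal}{\mathcal{A}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ir}{\mathsf{ir}}
\newcommand{\Reg}{\textnormal{Regret}}
\newcommand{\Gain}{\textnormal{Gain}}
\newcommand{\Uhat}{\widehat{U}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
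\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}\sloppy
\maketitle

\begin{abstract}
We study adversarial bandit problems with arbitrary structure and arbitrary side observations when the $T$ rounds must be played in $B$ batches. For every such problem with $K$ actions, where $K$ may be exponentially large, we show that batching adds only $O(T\log(K)/B)$ to the information-ratio bound on the sequential regret against an oblivious adversary. In particular, if the sequential regret in $n\le T$ rounds is at most $\sqrt{\Gamma n}$, then the batched regret is $\widetilde O(\sqrt{\Gamma T\log K}+T\log(K)/B)$. The best general bound known before was of order $T\sqrt{\Gamma/B}$. A term of order $T/B$ is necessary in every nontrivial problem, and the factor $\log K$ is necessary in general. As applications, we find the minimax regret of batched adversarial linear bandits on the hypercube up to constants, obtain $\widetilde O(d^2\sqrt T+dT/B)$ regret for adversarial convex bandits, and settle the batched non-stationary problem up to logarithmic factors.
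\end{abstract}

\section{Introduction}
An experimenter can seldom revise a plan after every observation. Treatments are assigned to cohorts, recommendation policies are deployed for days at a time, and simulations are sent to a cluster in groups. In most of these applications the actions are too numerous to be tried one by one, so the experimenter relies on structure, such as linearity or concavity of the reward. The environment may also change while a group of experiments is running.

When the environment does not change, batching is known to be cheap in the standard models: a logarithmic number of batches, or even fewer, recovers the sequential regret~\citep{perchet,gao,ekmm,ruan}. Esfandiari, Karbasi, Mehrabian and Mirrokni~\citep{ekmm} showed that a changing environment is very different. For adversarial multi-armed bandits they proved that $B$ batches of predetermined sizes force a regret of order $T/\sqrt B$, and that batches of any sizes force a regret of order $T/B$. The difference between these bounds matters. Under the first, a constant fraction of all rounds must start a new batch before regret $\sqrt T$ becomes possible. Under the second, $\sqrt T$ batches might be enough.

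In this paper we ask what batching costs in a general adversarial bandit problem. The answer turns out to be nearly the same for all problems. The cost is additive, it is proportional to $T/B$, and it depends on the problem only through the logarithm of the number of actions.

\section{Structured Bandits, Regret, and Batches}
\subsection{Structured Bandits}
There is a set $\acal$ of $K\ge2$ \emph{actions} and a finite set $\ocal$ of \emph{outcomes}. Each outcome $o$ includes a reward $r(o)\in[0,1]$ and may include any other information. A \emph{model} $M$ assigns to each action $b$ a distribution $M_b$ on $\ocal$. We write $f_M(b)$ for the mean reward under $M_b$, and $f_M(p)\coloneqq\sum_bp(b)f_M(b)$ for a distribution $p$ on $\acal$. A \emph{problem} is a set $\mcal$ of models, known to the player, and $\co\mcal$ is the set of finite mixtures of its members. This is the setting of~\citep{frss}.

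Before the game, an \emph{oblivious} adversary chooses $M^1,\dots,M^T\in\mcal$, where $T\ge2$. Put $f_t\coloneqq f_{M^t}$. In round $t$ the player takes an action $A_t$, which produces an outcome $O_t\sim M^t_{A_t}$ with reward $r_t$. For an integer $S\ge0$, define
\[
\E[\Reg_S]\coloneqq\max_{a_1,\dots,a_T}\sum_{t=1}^Tf_t(a_t)-\E\left[\sum_{t=1}^Tf_t(A_t)\right],
\]
where the maximum is over sequences that switch actions at most $S$ times. The usual regret is $\Reg\coloneqq\Reg_0$.

\begin{remark}
A real reward $r\in[0,1]$ can be replaced by a Bernoulli variable with mean $r$. So our upper bounds also apply when real-valued rewards are observed exactly.
\end{remark}

\subsection{The Information Ratio}
For distributions $P,Q$ on a finite set, let $H^2(P,Q)\coloneqq\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$. The distance $H$ is a metric, $H^2$ is convex, and $|f_M(b)-f_{M'}(b)|\le H(M_b,M'_b)$. For $\kappa\ge1$, the (offset) \emph{information ratio} of the problem is
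\[
\ir_\kappa\coloneqq\sup_{\pi,(M^{(a)})}\ \min_{b\in\acal}\ \sum_{a\in\acal}\pi(a)\Big[f_{M^{(a)}}(a)-f_{M^{(a)}}(b)-\kappa H^2\big(M^{(a)}_b,\bar M_b\big)\Big]\ \ge0 .
\]
Here $\pi$ is a distribution on $\acal$, each $M^{(a)}$ lies in $\co\mcal$, and $\bar M\coloneqq\sum_a\pi(a)M^{(a)}$. This quantity is at most the decision-estimation coefficient of $\co\mcal$. The standard general bound on the sequential adversarial regret is $O(T\,\ir_\kappa+\kappa\ln K)$~\citep{lg,frss}.

\subsection{Batch Policies}
A batch is a list of consecutive actions, announced together, whose outcomes are revealed only after the last of them is played. The player may use at most $B$ batches, where $1\le B\le T$. The case $B=T$ is the \emph{sequential} setting. Batch sizes may be random and may depend on earlier outcomes. Our lower bounds allow both. Our algorithm draws its batch sizes at random before the game, so it needs only that the adversary does not know them.

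\section{Contributions and Paper Outline}
All constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal, and $\widetilde O(\cdot)$ hides powers of $\log T$ and of the logarithm of the dimension.

\subsection{General Problems}
Our main result (Theorem~\ref{thm:main}) is that, for every problem and every $\kappa\ge1$, a $B$-batch algorithm has
\[
\E[\Reg]=O\left(T\,\ir_\kappa+\frac T\kappa+\kappa\ln K+\frac{T\ln K}{B}\right).
\]
The first three terms do not involve $B$. Up to the term $T/\kappa$, which is dominated in all our applications, they form the sequential bound above. The last term does not involve the information ratio.

The information ratio need not be computed. Suppose the sequential regret in $n$ rounds is at most $\sqrt{\Gamma n}$ for all $n\le T$. Then Theorem~\ref{thm:blackbox} gives
\[
\E[\Reg]=O\left(\sqrt{\Gamma T\ln(T)\ln(KT)}+\frac{T\ln K}B\right).
\]
So, up to factors logarithmic in $K$ and $T$, a sequential regret of order $T^\alpha$ with $\alpha\ge1/2$ is attainable with $T^{1-\alpha}$ batches, whatever the structure of the problem.

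\subsection{Linear, Contextual, Convex, and Non-Stationary Bandits}
Section~\ref{sec:applications} derives the following bounds.
\begin{center}
\begin{tabular}{ll}
\hline
Problem & Regret with $B$ batches\\
\hline
linear, $K$ actions in $\R^d$ & $O(\sqrt{dT\ln K}+T\ln(K)/B)$\\
contextual, $k$ arms and $K$ policies & $O(\sqrt{kT\ln K}+T\ln(K)/B)$\\
convex, dimension $d$ & $\widetilde O(d^2\sqrt T+dT/B)$\\
$K$ arms, $S\ge1$ changes & $O(\sqrt{SKT\ln(KT)}+ST\ln(KT)/B)$\\
\hline
\end{tabular}
\end{center}
To our knowledge, all earlier bounds for the first three problems decay no faster than $T/\sqrt B$. The last row answers a question posed in the conclusion of~\citep{ekmm}. The special case of $K$ unrelated arms shows that their $\Omega(T/B)$ lower bound has the right dependence on $B$.

\subsection{Lower Bounds}
Every problem in which no action is always optimal has regret at least $c\,T/B$, where $c>0$ depends only on the problem. In each row of the table, the term containing $B$ is necessary in the worst case: up to a constant in the first two rows, and up to a logarithm in the last two (Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight}). For example, the minimax regret of linear bandits on the $d$-dimensional hypercube is $\Theta(\min\{T,\,d\sqrt T+dT/B\})$.

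\paragraph{Paper Outline}
Section~\ref{sec:related} discusses earlier work. The algorithm and the main theorem are in Section~\ref{sec:main}, and the reduction from sequential regret is in Section~\ref{sec:blackbox}. Applications and lower bounds follow in Sections~\ref{sec:applications} and~\ref{sec:lower}, and open questions in Section~\ref{sec:conclusion}.

\section{Related Work}\label{sec:related}
Most work on batching concerns stochastic environments. Examples include multi-armed bandits~\citep{perchet,gao}, linear bandits~\citep{ekmm,ruan}, and classes of bounded eluder dimension~\citep{xiong}. Qiao and Wu~\citep{qiao} study a different question, in which the batch structure is imposed on the player.

The closest work is~\citep[Section~7]{ekmm}. It treats a batch as a delay of $T/B$ rounds and applies an algorithm for delayed feedback~\citep{delay}, obtaining regret $O(\sqrt{(K+T/B)T\log K})$ for $K$ unrelated arms. For a general problem, one can interleave $T/B$ copies of a sequential algorithm~\citep{weinberger}, which turns a sequential bound $\sqrt{\Gamma n}$ into $T\sqrt{\Gamma/B}$. No reduction to a fixed delay can beat $T/\sqrt B$, by the lower bound of~\citep{ekmm} for known batch sizes.

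With full information, lazy algorithms change their action rarely while keeping the correct marginal distribution in every round~\citep{kalai,dartboard}, and a budget of $B$ switches costs order $T\log(K)/B$~\citep{altschuler}. We borrow the idea of matching a sequential algorithm in expectation. Those algorithms, however, see the reward of every action. In a structured bandit problem the available reward estimates are biased and have large variance, and they are valid only for the weights at which they were computed. Handling this is the main task of the paper. Limiting switches is also much more costly than limiting batches under bandit feedback~\citep{dekel}.

The information ratio is due to Russo and Van Roy~\citep{russo}. Our Lemma~\ref{lem:bets} is a variant of exploration by optimization~\citep{exo,lg,frss}, and Lemma~\ref{lem:seq} follows the pattern of the lower bounds and scale conversions in~\citep{fgh,chen}. We prove both in the form we need and claim no new idea in them. The weight update descends from Prod~\citep{prod} and Fixed Share~\citep{herbster}, and Lemma~\ref{lem:queue} uses Kingman's second-moment argument for queues~\citep{kingman}.

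\section{Batched Adversarial Structured Bandits}\label{sec:main}
\subsection{The Algorithm}
Think of each action $a$ as a gambler who has wealth $q(a)$ and bets that $a$ will beat the player. A \emph{$(\gamma,\eps)$-bet} for a distribution $q$ on $\acal$ consists of a distribution $p$ on $\acal$ and payoffs $g_a(b,o)\in[-\gamma,\gamma]$ such that
\begin{align}
\sum_aq(a)\left(g_a(b,o)+\frac{g_a(b,o)^2}\gamma\right)&\le0&&\text{for all }b,o,\label{eq:fair}\\
\E_{b\sim p,\,o\sim M_b}\left[g_a(b,o)-\frac{g_a(b,o)^2}\gamma\right]&\ge f_M(a)-f_M(p)-\eps&&\text{for all }a\in\acal,\ M\in\mcal.\label{eq:valid}
\end{align}
Thus the gamblers together never win, yet each one expects to win nearly the player's regret against it.

\begin{lemma}\label{lem:bets}
If $\gamma\ge64\kappa$, then every distribution $q$ has a $(\gamma,\ir_\kappa)$-bet.
\end{lemma}
\begin{proof}
Use the variables $p$ and $z_a(b,o)\coloneqq p(b)g_a(b,o)$, and read $z^2/p$ as $0$ when $p=0$. The pairs $(p,z)$ that satisfy $|g|\le\gamma$ and~\eqref{eq:fair} form a compact convex set. For each $(a,M)$, the left side of~\eqref{eq:valid} minus the right side is continuous and concave on this set. By the minimax theorem~\citep{fan}, it suffices to satisfy~\eqref{eq:valid} on average over an arbitrary finitely supported distribution of $(a,M)$.

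Let $\pi$ be the law of $a$, and let $M^{(a)}$ be the conditional mean of $M$ given $a$. Let $p$ be the point mass at an action $b$ attaining the minimum in the definition of $\ir_\kappa$. Put $I\coloneqq\sum_a\pi(a)H^2(M^{(a)}_b,\bar M_b)$. The average of the right side of~\eqref{eq:valid} is at most $\kappa I$.

For an outcome $o$ with $\bar M_b(o)>0$, let $\pi_o$ be the posterior law of $a$, and set
\[
h_a\coloneqq\frac{\pi_o(a)-q(a)}{\pi_o(a)+q(a)},\qquad g_a(b,o)\coloneqq\frac{\gamma h_a}4,\qquad\delta_o\coloneqq\sum_a(\pi_o(a)+q(a))h_a^2\ge H^2(\pi_o,q).
\]
Here $0/0=0$, and all other payoffs are $0$. We have $\sum_a(\pi_o(a)+q(a))h_a=0$ and $\sum_a(\pi_o(a)-q(a))h_a=\delta_o$. Hence $\sum_a\pi_o(a)h_a=\delta_o/2$ and $\sum_aq(a)h_a=-\delta_o/2$. It follows that the left side of~\eqref{eq:fair} is at most $\gamma(-\delta_o/8+\delta_o/16)\le0$, and that the average of the left side of~\eqref{eq:valid} is at least $\gamma\E[\delta_o]/16$.

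By convexity, $H^2(\pi,q)\le\E H^2(\pi_o,q)$. Bayes' rule and the triangle inequality then give $I=\E H^2(\pi_o,\pi)\le4\E H^2(\pi_o,q)\le4\E[\delta_o]$. So $\gamma\E[\delta_o]/16\ge\kappa I$.
\end{proof}

A sequential algorithm can let each gambler reinvest a fraction $\eta\approx1/\gamma$ of its wealth in every round. Suppose instead that the stakes are frozen during a block of $L$ rounds, in which the regret against $a$ is $U$. Then the logarithm of the wealth of $a$ grows by about $\eta U-\eta^2U^2/2$ rather than $\eta U$. This missing compound interest is the source of the $T/\sqrt B$ term.

We restore it in three steps. First, a \emph{tracker}, which moves by $\pm3$ per round, follows the winnings of each gambler. Second, at the end of the block each gambler is paid as though its stake had followed the tracker. Third, the player covers these extra payments by looking at the data \emph{once}, at a uniformly random time. It then places a second bet, tilted toward the gamblers whose trackers are rising at that moment. The tracker is the sum of its steps, so one random step, scaled by $L$, reproduces it in expectation.

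Here are the details. Let $\eps\coloneqq\ir_\kappa$, $\gamma\coloneqq\max\{64\kappa,4T/B\}$ and $\eta\coloneqq2^{-17}/\gamma$. Assume $B\ge2$, and divide the horizon into $\lfloor B/2\rfloor$ blocks of nearly equal length. Each has length at most $4T/B\le\gamma$.

Consider a block with rounds numbered $1,\dots,L$ and initial weights $q$. Fix a $(\gamma,\eps)$-bet $(p,g)$ for $q$, and draw $\tau$ uniformly from $\{1,\dots,L\}$. The two batches of the block are $\{1,\dots,\tau-1\}$, which may be empty, and $\{\tau,\dots,L\}$. In terms of the payoffs $G_t(a)$ defined below, the tracker of $a$ starts at $\Uhat_0(a)\coloneqq0$ and evolves by
\begin{equation}\label{eq:tracker}
\sigma_t(a)\coloneqq\begin{cases}+1&\text{if }\sum_{s<t}G_s(a)\ge\Uhat_{t-1}(a),\\-1&\text{otherwise,}\end{cases}
\qquad\Uhat_t(a)\coloneqq\Uhat_{t-1}(a)+3\sigma_t(a).
\end{equation}
The stakes of $a$ on the tilted bet and on the base bet are, respectively,
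\begin{equation}\label{eq:stakes}
v_t(a)\coloneqq\tfrac12+24\eta L\,\sigma_\tau(a)\one[t\ge\tau],\qquad w_t(a)\coloneqq1+8\eta\Uhat_t(a)-v_t(a).
\end{equation}
Both lie within $48\eta L$ of $1/2$, and hence in $[3/8,5/8]$. Let $c_t\coloneqq\sum_aq(a)v_t(a)$, and let $(p'_t,g'_t)$ be a $(\gamma,\eps)$-bet for the distribution $qv_t/c_t$. These objects are known at the start of the batch that contains $t$.

Round $t$ is a \emph{base} round with probability $1/4$, a \emph{tilted} round with probability $c_t$, and \emph{idle} otherwise. The action is drawn from $p'_t$ in a tilted round and from $p$ in the other two cases. Let $I_t$ and $I'_t$ be the indicators of a base round and of a tilted round, and define
\begin{gather}
G_t(a)\coloneqq4I_t\,g_a(A_t,O_t),\qquad G'_t(a)\coloneqq\frac{I'_t}{c_t}\big(g'_{t,a}(A_t,O_t)+r_t\big)-4I_tr_t,\label{eq:payoffs}\\
X(a)\coloneqq\eta\sum_{t=1}^L\big(w_t(a)G_t(a)+v_t(a)G'_t(a)\big).\label{eq:X}
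\end{gather}
The two reward terms in $G'_t$ convert a bet against $p'_t$ into a bet against $p$. At the end of the block the weights become
\begin{equation}\label{eq:update}
q^+(a)\coloneqq\frac{q(a)\max\{1+X(a),1/2\}}Z,\qquad Z\coloneqq\sum_aq(a)\max\{1+X(a),1/2\}.
\end{equation}
Algorithm~\ref{alg:main} summarizes the procedure.

\begin{algorithm}[t]
\caption{Batched Betting With One Random Look per Block}\label{alg:main}
\begin{algorithmic}
\STATE {\bfseries Input:} problem $\mcal$, horizon $T$, number of batches $B$, parameter $\kappa$
\STATE $q\longleftarrow$ uniform distribution on $\acal$
\FOR{each block, of length $L$}
\STATE Find a bet $(p,g)$ for $q$, and draw $\tau$ uniformly from $\{1,\dots,L\}$
\STATE In one batch, play rounds $1,\dots,\tau-1$ with $v_t\equiv1/2$
\STATE Compute $\sigma_\tau$ by~\eqref{eq:tracker}, and find a bet for $qv_\tau/c_\tau$
\STATE In one batch, play rounds $\tau,\dots,L$
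\STATE Compute $q^+$ by~\eqref{eq:tracker}--\eqref{eq:update}
\STATE $q\longleftarrow(1-1/T)q^++1/(KT)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
\begin{theorem}\label{thm:main}
For every problem, every $\kappa\ge1$ and every $S\ge0$, there is a $B$-batch algorithm with
\[
\E[\Reg_S]=O\left(T\,\ir_\kappa+\frac T\kappa+\Big(\kappa+\frac TB\Big)\big(\ln K+S\ln(KT)\big)\right).
\]
\end{theorem}

The bound is trivial if $B=1$ or $\eps>1/2$. Otherwise we show that Algorithm~\ref{alg:main} attains it.

Fix a block and condition on everything that precedes it. Let $\E_t$ denote expectation given $\tau$ and the rounds of the block before $t$. We call a quantity indexed by $t$ \emph{predictable} if this information determines it. Under this conditioning, the law of the vector $G_t=(G_t(a))_a$ is always the same, because base rounds have probability $1/4$ and always use $(p,g)$. Therefore
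\begin{equation}\label{eq:indep}
\tau,G_1,\dots,G_L\text{ are independent.}
\end{equation}

Fix an action $a$, which we omit from the notation when possible. Let $s_t$ and $s'_t$ be the second moments of the payoff to $a$ under the model $M^t$ in the bets $(p,g)$ and $(p'_t,g'_t)$. Since $c_t\ge3/8$ and $I_tI'_t=0$,
\begin{equation}\label{eq:second}
\E_t[G_t^2]=4s_t,\qquad\E_t[G_t'^2]\le\tfrac83\cdot2(s'_t+1)+4\le6s'_t+10 .
\end{equation}
Define
\[
\mu_t\coloneqq f_t(a)-f_t(p)-\eps-\frac1{2\gamma},\qquad\xi_t\coloneqq G_t-\mu_t,\qquad\xi'_t\coloneqq G'_t-\mu_t .
\]
The numbers $\mu_t$ are deterministic, $|\mu_t|\le2$, and $|\xi_t|,|\xi'_t|\le8\gamma$. The reward terms in $G'_t$ have conditional mean $f_t(p'_t)-f_t(p)$. So~\eqref{eq:valid} gives $\E_t\xi_t\ge(s_t+\frac12)/\gamma$ and $\E_t\xi'_t\ge(s'_t+\frac12)/\gamma$. By~\eqref{eq:second}, $\E_t\xi_t^2\le8s_t+8$ and $\E_t\xi_t'^2\le12s'_t+28$. Hence
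\begin{equation}\label{eq:selfbound}
\E_t[\xi_t^2]\le64\gamma\,\E_t[\xi_t],\qquad\E_t[\xi_t'^2]\le64\gamma\,\E_t[\xi'_t].
\end{equation}
In words, the variance of each payoff is controlled by its upward bias. Put
\[
e_t\coloneqq\E_t[\xi_t]\ge0,\qquad\ecal\coloneqq\sum_{t=1}^Le_t,\qquad U\coloneqq\sum_{t=1}^L\mu_t .
\]
These are also deterministic. We have no useful upper bound on $\ecal$, so the analysis must show that the bias pays for every error it causes. We begin with the tracking error $Q_t\coloneqq\sum_{s\le t}G_s-\Uhat_t$.

\begin{lemma}\label{lem:queue}
We have $2\sum_{t=1}^L\E|Q_t|\le4\ecal^2+256\gamma\ecal+101L$.
\end{lemma}
\begin{proof}
By definition, $Q_0=0$, $Q_t=Q_{t-1}+\xi_t+\mu_t-3\sigma_t$ and $\sigma_tQ_{t-1}=|Q_{t-1}|$. Squaring, and using $|\mu_t|\le2$ and~\eqref{eq:selfbound},
\[
\E_t[Q_t^2]\le Q_{t-1}^2+2e_t|Q_{t-1}|-2|Q_{t-1}|+128\gamma e_t+50 .
\]
Let $Q_*\coloneqq\max_t(\E Q_t^2)^{1/2}$. Summing over rounds, for every $t\le L$ we get
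\[
\E[Q_t^2]+2\sum_{s<t}\E|Q_s|\le W\coloneqq2\ecal Q_*+128\gamma\ecal+50L .
\]
In particular $Q_*^2\le W$, so $2\ecal Q_*\le2\ecal^2+W/2$. This gives $W\le4\ecal^2+256\gamma\ecal+100L$. Now take $t=L$ and use $2|Q_L|\le Q_L^2+1$.
\end{proof}

Let $\psi(x)\coloneqq\ln\max\{1+x,1/2\}$. This function is nondecreasing and $2$-Lipschitz. The next lemma shows that the bias pays for the noise.

\begin{lemma}\label{lem:noise}
Let $\alpha_t\in[3/8,5/8]$ be predictable, and let $Y\coloneqq\eta\sum_t(\alpha_t\xi_t+v_t\xi'_t)-\eta\ecal/8$. Then $\E\,\psi(z+Y)\ge\psi(z)$ for every constant $z\ge-1/2$.
\end{lemma}
\begin{proof}
Put $\zeta_t\coloneqq\alpha_t\xi_t+v_t\xi'_t$. Then $|\zeta_t|\le10\gamma$ and $\E_t\zeta_t\ge3e_t/8$, and~\eqref{eq:selfbound} gives $\E_t\zeta_t^2\le80\gamma\E_t\zeta_t$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$,
\[
\E_t\big[e^{-2\eta\zeta_t}\big]\le1-2\eta(1-160\eta\gamma)\E_t\zeta_t\le e^{-\eta e_t/4}.
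\]
Iterating gives $\E e^{-2Y}\le1$. It therefore suffices to show that
\[
h(y)\coloneqq\psi(z+y)-\psi(z)-\frac{1-e^{-2y}}{2(1+z)}
\]
is nonnegative. We have $h(0)=0$. If $z+y>-1/2$, then $h'(y)$ has the sign of $y$, because $e^{2x}/(1+x)$ is increasing for $x\ge-1/2$. If $z+y<-1/2$, then $y<0$ and $h'(y)<0$. Hence $h\ge0$.
\end{proof}

We can now show that each gambler receives its compound interest.

\begin{lemma}\label{lem:gambler}
We have $\E\,\psi(X)\ge\eta U-1616\eta^2L$.
\end{lemma}
\begin{proof}
Since $w_t+v_t=1+8\eta\Uhat_t$,
\begin{equation}\label{eq:split}
X=\eta\sum_t(1+8\eta\Uhat_t)\mu_t+\eta\sum_t(w_t\xi_t+v_t\xi'_t).
\end{equation}
The first term is at least $-3\eta L$.

Suppose first that $\ecal>64L$. Then $X\ge5\eta L+Y$, where $Y$ is as in Lemma~\ref{lem:noise} with $\alpha_t=w_t$. Hence $\E\,\psi(X)\ge\ln(1+5\eta L)\ge2\eta L\ge\eta U$.

Now suppose that $\ecal\le64L$. Substituting $\Uhat_t=\sum_{s\le t}(\mu_s+\xi_s)-Q_t$ gives
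\[
\sum_t\Uhat_t\mu_t=\frac12\Big(U^2+\sum_t\mu_t^2\Big)+\sum_t\xi_t\sum_{s\ge t}\mu_s-\sum_tQ_t\mu_t .
\]
Let $\alpha_t\coloneqq w_t+8\eta\sum_{s\ge t}\mu_s$. This is predictable because the $\mu_s$ are deterministic, and it lies within $64\eta L$ of $1/2$. With the corresponding $Y$, equation~\eqref{eq:split} yields
\[
X\ge z+Y-16\eta^2\sum_t|Q_t|,\qquad\text{where }z\coloneqq\eta\left(U+4\eta U^2+\frac\ecal8\right).
\]
From $|U|\le2L$ we get $|z|\le11\eta L\le1/2$ and
\[
z^2\le2\eta^2(1+8\eta L)^2U^2+\frac{\eta^2\ecal^2}{32}\le4\eta^2U^2+2\eta^2L\ecal .
\]
Thus $\psi(z)\ge z-z^2\ge\eta U+\eta\ecal/16$, and the quadratic term has cancelled. By Lemmas~\ref{lem:noise} and~\ref{lem:queue}, and because $\ecal\le64\gamma$,
\[
\E\,\psi(X)\ge\psi(z)-32\eta^2\sum_t\E|Q_t|\ge\eta U+\frac{\eta\ecal}{16}-16\eta^2(512\gamma\ecal+101L).
\]
Since $2^{13}\eta\gamma=1/16$, the terms containing $\ecal$ cancel as well.
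\end{proof}

It remains to show that the player can afford these payments. Its expected reward in the block is $\sum_tf_t(p)+\Gain$, where
\[
\Gain\coloneqq\E\sum_tc_t\big(f_t(p'_t)-f_t(p)\big).
\]

\begin{lemma}\label{lem:house}
We have $\E[Z]\le1+\eta\,\Gain+10\eta^2L$.
\end{lemma}
\begin{proof}
Write $Z=1+\sum_aq(a)X(a)+\sum_aq(a)(-\frac12-X(a))_+$. We treat the two sums in turn.

The signs $\sigma_s(a)$ are functions of $G_1,\dots,G_L$, so by~\eqref{eq:indep} they are independent of $\tau$. Averaging~\eqref{eq:stakes} over $\tau$ gives
\[
\E[v_t(a)\mid G_1,\dots,G_L]=\frac12+24\eta\sum_{s\le t}\sigma_s(a)=\frac12+8\eta\Uhat_t(a).
\]
Hence $\E[w_t(a)]=1/2$ \emph{for every} $a$. As $w_t(a)$ is predictable and $\E_tG_t(a)$ is deterministic, \eqref{eq:fair} gives
\[
\sum_aq(a)\E[w_t(a)G_t(a)]=\frac12\sum_aq(a)\E[G_t(a)]\le-\frac1{2\gamma}\sum_aq(a)s_t(a).
\]
Applying~\eqref{eq:fair} to the bet for $qv_t/c_t$, and using $v_t\ge3/8$,
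\[
\sum_aq(a)v_t(a)\E_t[G'_t(a)]\le c_t\big(f_t(p'_t)-f_t(p)\big)-\frac3{8\gamma}\sum_aq(a)s'_t(a).
\]

For the second sum, fix $a$. Let $N$ be the martingale part of $X$, obtained by subtracting from each summand in~\eqref{eq:X} its expectation under $\E_t$. By~\eqref{eq:split} and the inequalities $\E_t\xi_t,\E_t\xi'_t\ge0$, we have $X\ge N-3\eta L\ge N-1/4$. So $(-\frac12-X)_+\le(-N-\frac14)_+\le N^2$. The stakes are at most $5/8$, so~\eqref{eq:second} gives
\[
\E[N^2]\le\eta^2\sum_t\E[G_t^2+G_t'^2]\le\eta^2\sum_t\big(4s_t+6\E[s'_t]+10\big).
\]
Since $4\eta\le1/(2\gamma)$ and $6\eta\le3/(8\gamma)$, the terms in $s_t$ and $s'_t$ are absorbed by the negative terms above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\ln(q^+(a)/q(a))=\psi(X(a))-\ln Z\ge\psi(X(a))-(Z-1)$. By Lemmas~\ref{lem:gambler} and~\ref{lem:house} and the inequality $1626\eta\le1/(2\gamma)$, every block and every $a$ satisfy
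\begin{equation}\label{eq:block}
\sum_{t=1}^L\big(f_t(a)-\E f_t(A_t)\big)\le L\Big(\eps+\frac1\gamma\Big)+\frac1\eta\,\E\ln\frac{q^+(a)}{q(a)} .
\end{equation}
Fix a comparator sequence with at most $S$ switches, and let $b_j$ be its action in the first round of block $j$. Using $b_j$ throughout block $j$ changes its total reward by at most $S\gamma$, and the sequence $(b_j)$ has at most $S$ switches.

Let $q_j$ and $q_j^+$ be the weights in block $j$. The ratio $q_j^+(b_j)/q_{j+1}(b_{j+1})$ is at most $(1-1/T)^{-1}$ if $b_{j+1}=b_j$, and it is at most $KT$ in any case. As $q_1$ is uniform,
\[
\sum_j\ln\frac{q_j^+(b_j)}{q_j(b_j)}\le\ln K+S\ln(KT)+2 .
\]
Summing~\eqref{eq:block} over the blocks, we conclude that
\[
\E[\Reg_S]\le T\eps+\frac T\gamma+S\gamma+2^{17}\gamma\big(\ln K+S\ln(KT)+2\big).
\]
The theorem follows from the choice of $\gamma$.
\end{proof}

\begin{remark}
The assumption of an oblivious adversary cannot be dropped. An adversary that learns where each batch begins can draw a fresh random winner for each batch, as in~\citep{ekmm}, and force regret $\Omega(T/\sqrt B)$ with two arms.
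\end{remark}

\section{From Sequential Regret to Batched Regret}\label{sec:blackbox}
Let $\Gamma\ge1$. Call a problem \emph{$\Gamma$-learnable} if, for each $n\le T$, some sequential $n$-round algorithm has expected regret at most $\sqrt{\Gamma n}$ whenever a single model of $\co\mcal$ is used in all rounds. An adversary can draw its models independently from a mixture. So any problem whose sequential adversarial regret is at most $\sqrt{\Gamma n}$ for all $n\le T$ is $\Gamma$-learnable.

\begin{lemma}\label{lem:seq}
Let the problem be $\Gamma$-learnable, and let $J\ge0$ be an integer with $4^J\le T$. Then $\ir_\kappa\le(J/2+17)\,2^{-J}\sqrt\Gamma$ for $\kappa=1280\cdot2^J\sqrt\Gamma$.
\end{lemma}
\begin{proof}
Fix $\pi$ and $(M^{(a)})$, and write $\bar f\coloneqq f_{\bar M}$. For $M\in\co\mcal$, let $\Delta(M)\coloneqq\max f_M-\max\bar f$. Let $p_n$ be the expected empirical distribution of the actions of the $n$-round algorithm on $\bar M$. Then $\max\bar f-\bar f(p_n)\le\sqrt{\Gamma/n}$. We claim that
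\begin{equation}\label{eq:detect}
\Delta(M)>16\sqrt{\Gamma/n}\quad\text{implies}\quad\E_{b\sim p_n}H^2(M_b,\bar M_b)\ge\frac1{20n}.
\end{equation}

Suppose the conclusion fails, and run the algorithm on $\bar M$. Put $H_t\coloneqq H(M_{A_t},\bar M_{A_t})$ and $x_t\coloneqq\sqrt{M_{A_t}(O_t)/\bar M_{A_t}(O_t)}-1$. Given the past and $A_t$, the variable $x_t$ has mean $-H_t^2/2$ and second moment at most $H_t^2$. Moreover $\E\sum_tH_t^2<1/20$. By the inequalities of Markov and Chebyshev, the event $F$ that
\[
\sum_tx_t^2\le\frac14,\qquad\sum_t\Big(x_t+\frac{H_t^2}2\Big)\ge-\frac12,\qquad\sum_tH_t^2\le\frac12
\]
has probability at least $1-(4+4+2)/20=1/2$. On $F$ we have $\sum_t\ln(1+x_t)\ge\sum_t(x_t-x_t^2)\ge-1$, so the likelihood ratio $\prod_t(1+x_t)^2$ is at least $e^{-2}$. Therefore $F$ has probability at least $e^{-2}/2\ge1/15$ when the algorithm runs on $M$.

On $F$ we also have $\sum_tf_M(A_t)\le n\max\bar f+\sum_tH_t\le n\max\bar f+\sqrt n$. The regret on a fixed model is nonnegative in each round. Hence $(n\Delta(M)-\sqrt n)/15\le\sqrt{\Gamma n}$, which proves~\eqref{eq:detect}.

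Now put $\eps_j\coloneqq2^{-j}\sqrt\Gamma$. Let $p$ be the mixture that gives weight $2^{j-J-1}$ to $p_{4^j}$ for $0\le j<J$, and the remaining weight, which is at least $1/2$, to $p_{4^J}$. Then $\max\bar f-\bar f(p)\le(J/2+1)\eps_J$.

If $\Delta(M)>16\eps_J$, take the least $j$ with $\Delta(M)>16\eps_j$. Since $\Delta(M)\le1$, we have $j\ge1$ and $\Delta(M)\le32\eps_j$. By~\eqref{eq:detect}, $\E_{b\sim p}H^2(M_b,\bar M_b)\ge2^{-j-J}/40$. So in all cases
\[
\Delta(M)\le16\eps_J+\kappa\,\E_{b\sim p}H^2(M_b,\bar M_b).
\]
Finally, $\sum_a\pi(a)\big(f_{M^{(a)}}(a)-f_{M^{(a)}}(p)\big)\le\sum_a\pi(a)\Delta(M^{(a)})+\max\bar f-\bar f(p)$. Combine the last three bounds, and note that a minimum over $b$ is at most the average over $b\sim p$.
\end{proof}

\begin{theorem}\label{thm:blackbox}
Every $\Gamma$-learnable problem has a $B$-batch algorithm with
\[
\E[\Reg]=O\left(\sqrt{\Gamma T\ln(T)\ln(KT)}+\frac{T\ln K}B\right).
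\]
\end{theorem}
\begin{proof}
Let $n\coloneqq T\ln(T)/\ln(KT)\le T$. If $n<1$, the bound is trivial. Otherwise take $J$ with $n/4<4^J\le n$, and apply Lemma~\ref{lem:seq} and Theorem~\ref{thm:main}.
\end{proof}

\section{Batched Linear, Contextual, and Convex Bandits}\label{sec:applications}
For the first two problems we bound $\ir_\kappa$ directly by drawing $b$ from $\pi$, as in~\citep{russo}. Write $f^{(a)}\coloneqq f_{M^{(a)}}$ and $\bar f\coloneqq f_{\bar M}$, and put
\[
D\coloneqq\sum_a\pi(a)\big(f^{(a)}(a)-\bar f(a)\big),\qquad I\coloneqq\sum_{a,b}\pi(a)\pi(b)H^2\big(M^{(a)}_b,\bar M_b\big).
\]
Then $\ir_\kappa\le\sup(D-\kappa I)$, with the supremum taken over $\pi$ and $(M^{(a)})$.

\subsection{Linear and Non-Stationary Bandits}
Here $\acal\subseteq\R^d$, and the mean reward in round $t$ is $\langle a,\theta_t\rangle\in[0,1]$ for an arbitrary $\theta_t$.

\begin{corollary}\label{cor:linear}
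Let $\Lambda\coloneqq\ln K+S\ln(KT)$. For adversarial linear bandits, there is a $B$-batch algorithm with $\E[\Reg_S]=O(\sqrt{dT\Lambda}+T\Lambda/B)$.
\end{corollary}
\begin{proof}
The matrix $V$ with entries $V_{ab}\coloneqq\sqrt{\pi(a)\pi(b)}\,(f^{(a)}(b)-\bar f(b))$ has rank at most $d$. Hence $D=\tr V\le\sqrt d\,\|V\|_F\le\sqrt{dI}$, and so $\ir_\kappa\le d/(4\kappa)$. Apply Theorem~\ref{thm:main} with $\kappa=\max\{1,\sqrt{dT/\Lambda}\}$.
\end{proof}

Multi-armed bandits are the case $d=K$. If the reward distributions change at most $S$ times, then $\Reg_S$ is the regret against the best arm of each round. This gives the last row of the table.

\subsection{Contextual Bandits}
Here the actions are $K$ policies, each mapping a finite set of contexts to $k$ arms. The adversary chooses the context and the arm rewards in every round. The outcome consists of the context and the reward of the arm selected by the policy, which we round to $\{0,1\}$.

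\begin{corollary}\label{cor:contextual}
For adversarial contextual bandits, there is a $B$-batch algorithm with $\E[\Reg]=O(\sqrt{kT\ln K}+T\ln(K)/B)$.
\end{corollary}
\begin{proof}
Under $M^{(a)}$, let $P_a(x)$ be the probability of context $x$. Let $u_a(x,i)\le P_a(x)$ be the probability that the context is $x$ and arm $i$ has reward $1$. Bars denote averages over $a\sim\pi$. Splitting $u_a$ at the level $2\bar P$, and using $(y^2-2)_+\le2(y-1)^2$, gives
\[
u_a-\bar u\le2\big(\sqrt{P_a}-\sqrt{\bar P}\big)^2+(1+\sqrt2)\sqrt{\bar P}\,\big|\sqrt{u_a}-\sqrt{\bar u}\big| .
\]
We evaluate this at $(x,a(x))$ and sum over $x$ and $a$ with weights $\pi(a)$. The left side sums to $D$. The first term on the right sums to at most $2I$, since the context is part of the outcome.

For the second term, let $\pi_x(i)\coloneqq\pi\{a:a(x)=i\}$. We have
\[
\sum_{a,x}\frac{\pi(a)\bar P(x)}{\pi_x(a(x))}\le k,\qquad\sum_{a,x}\pi(a)\,\pi_x(a(x))\Big(\sqrt{u_a(x,a(x))}-\sqrt{\bar u(x,a(x))}\Big)^2\le I .
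\]
The Cauchy--Schwarz inequality now gives $D\le2I+\sqrt{6kI}$. Hence $\ir_\kappa\le3k/\kappa$ for $\kappa\ge4$. Apply Theorem~\ref{thm:main} with $\kappa=\max\{4,\sqrt{kT/\ln K}\}$.
\end{proof}

\subsection{Convex Bandits}
Here the action set is a convex body $\kcal\subseteq\R^d$, and each $f_t\colon\kcal\to[0,1]$ is an arbitrary concave function. No unbiased estimator of $f_t$ with useful variance is available, so the generality of Theorem~\ref{thm:main} is needed. We use the following result on the sequential stochastic problem.

\paragraph{Fokkema, van der Hoeven, Lattimore and Mayo~\citep[Theorem~2]{fokkema}.}
On any convex body in $\R^d$, if one convex loss function with values in $[0,1]$ is observed with subgaussian noise for $n$ rounds, then some sequential algorithm has regret at most $d^{3/2}\sqrt n\operatorname{polylog}(n,d,1/\delta)$ with probability $1-\delta$.

\begin{corollary}\label{cor:convex}
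For adversarial convex bandits, there is a $B$-batch algorithm with $\E[\Reg]=\widetilde O(d^2\sqrt T+dT/B)$.
\end{corollary}
\begin{proof}
By John's theorem we may assume that $\kcal$ contains the unit ball and lies in the ball of radius $d$ about the origin. Every concave $f\colon\kcal\to[0,1]$ is $T$-Lipschitz on $\kcal'\coloneqq(1-1/T)\kcal$, and it satisfies $f((1-1/T)x)\ge f(x)-1/T$. Let $\acal$ be a $T^{-3}$-net of $\kcal'$ with $K\le(3dT^3)^d$ points. Restricting the comparator to $\acal$ costs at most $2$ in total.

The Bernoulli models on $\acal$ whose means come from such functions form a convex set. Run the algorithm above on $\kcal'$ with $\delta=1/T$, and round each of its actions to $\acal$. Rounding changes each mean by at most $T^{-2}$. So it changes the law of the observations by at most $1/T$ in total variation, and the expected regret by at most $2$. The problem is therefore $\Gamma$-learnable with $\Gamma=\widetilde O(d^3)$. Apply Theorem~\ref{thm:blackbox} with $\ln K=\widetilde O(d)$.
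\end{proof}

\begin{remark}
The first term exceeds the best known sequential bound, $\widetilde O(d^{3/2}\sqrt T)$~\citep{bakhtiari}, by a factor $\sqrt d$. The second term is optimal up to logarithms, as we show next.
\end{remark}

\section{Lower Bounds}\label{sec:lower}
Let $\Delta_M(b)\coloneqq\max f_M-f_M(b)$. An \emph{$(m,\delta)$-cube} is a family of models $N_i^0,N_i^+,N_i^-\in\co\mcal$, for $1\le i\le m$, with two properties.
\begin{enumerate}
\item[(i)] For every $s\in\{+,-\}^m$, one action is optimal for all the models $N_i^0$ and $N_i^{s_i}$.
\item[(ii)] For every $i$ and every action $b$, we have $\Delta_{N_i^+}(b)+\Delta_{N_i^-}(b)\ge\delta$.
\end{enumerate}
The next proof repeats, once per coordinate, the random switching time used in~\citep{ekmm}.

\begin{theorem}\label{thm:lower}
If a problem contains an $(m,\delta)$-cube, then every $B$-batch algorithm has worst-case expected regret $\Omega(\delta\min\{T,mT/B\})$. Every problem in which no action is optimal for all models contains a $(1,\delta)$-cube for some $\delta>0$.
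\end{theorem}
\begin{proof}
Let $\ell\coloneqq\min\{m,B,\lfloor T/2\rfloor\}\ge\min\{m,B\}/3$ and $n\coloneqq\lfloor T/(2\ell)\rfloor\ge T/(4\ell)$. Form $\ell$ epochs of $2n$ rounds each. For epoch $i$, draw a uniform sign $s_i$ and a uniform round $\nu_i$ of the epoch, all independently. Use $N_i^0$ before $\nu_i$ and $N_i^{s_i}$ for the rest of the epoch. Keep the last model in any leftover rounds. By (i), the regret is the sum of the gaps of the actions played.

Condition on the history before epoch $i$, on the player's random bits, and on the outcomes that $N_i^0$ would produce in the epoch. Consider the run in which the model stays $N_i^0$. Its batches cut the first half of the epoch into $Y_i$ intervals, of lengths $t_1,\dots,t_{Y_i}$. If $\nu_i$ falls in one of these intervals, then the actual run plays the same actions until that interval ends, whatever $s_i$ is. By (ii), each round from $\nu_i$ to the end of the interval costs at least $\delta/2$ on average. So the conditional expected regret of the epoch is at least
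\[
\frac1{2n}\sum_j\frac\delta2\cdot\frac{t_j^2}2\ge\frac{\delta n}{8Y_i}.
\]
With conditional probability $1/2$, the round $\nu_i$ is in the second half, and then the actual run starts at least $Y_i-1$ batches in the epoch. Hence $\sum_i\E[Y_i]\le2B+\ell\le3B$. By Jensen's inequality, the expected regret is at least $\delta n\ell^2/(24B)\ge\delta\ell T/(96B)$. Drawing each round's model from its mixture and averaging gives a fixed sequence in $\mcal$ with at least this regret.

For the second statement, choose for each action a model for which it is not optimal. Let $\bar M$ be the average of these $K$ models, let $a$ be optimal for $\bar M$, and let $M$ be the model chosen for $a$. The segment from $M$ to $\bar M$ extends beyond $\bar M$ inside $\co\mcal$. On the extended segment, the function $N\mapsto\max f_N$ is convex and piecewise linear. It is not linear, since it equals $f_N(a)$ at the interior point $\bar M$ but not at $M$. Take $N_1^0$ at a breakpoint, and take $N_1^\pm$ symmetrically about it in the two adjacent pieces. Then (i) holds, and (ii) holds with $\delta=\max f_{N_1^+}+\max f_{N_1^-}-2\max f_{N_1^0}>0$.
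\end{proof}

\begin{corollary}\label{cor:tight}
The following hold for $B$-batch algorithms.
\begin{enumerate}
\item[(a)] Linear bandits on $\{0,1\}^d\times\{1\}$ have minimax regret $\Theta(\min\{T,\,d\sqrt T+dT/B\})$.
\item[(b)] Convex bandits on $[0,1]^d$ have regret $\Omega(\min\{T,dT/B\})$. Contextual bandits with $K$ policies have worst-case regret $\Omega(\min\{T,T\ln(K)/B\})$.
\item[(c)] Non-stationary $K$-armed bandits with $S\ge1$ changes have minimax regret $\min\{T,\sqrt{SKT}+ST/B\}$, up to a factor $O(\ln(KT))$.
\end{enumerate}
\end{corollary}
\begin{proof}
On $\{0,1\}^d$ or $[0,1]^d$, the rewards $1/2$, $x_i$ and $1-x_i$ form a $(d,1)$-cube. (The proof of Theorem~\ref{thm:lower} does not need $\acal$ to be finite for its first statement.) For contextual bandits, take $m=\lfloor\log_2K\rfloor$ contexts and all maps from these to two arms, and let the $i$th models present context $i$. This proves (b).

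Part (a) follows from the same cube, the sequential lower bound $\Omega(\min\{T,d\sqrt T\})$ for the hypercube~\citep{dani}, and Corollary~\ref{cor:linear}.

For (c), the upper bound is Corollary~\ref{cor:linear}. For the lower bound, run the proof of Theorem~\ref{thm:lower} with $m=\lceil S/2\rceil$ and the same $(1,1)$-cube in every epoch. The model changes at most $S$ times. The regret against the best arm of each round is again the sum of the gaps, so it is $\Omega(\min\{T,ST/B\})$. The other term follows by applying the $n$-round bound $\Omega(\min\{n,\sqrt{Kn}\})$ of~\citep[Theorem~5.1]{auer} on each of $\min\{S+1,T\}$ segments.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that, against an oblivious adversary, the cost of batching is an additive $O(T\log(K)/B)$ on top of the information-ratio bound, in every bandit problem. The structure of a problem determines how hard it is to learn, but has little effect on how often the player must look at the data. One look per block, at a time the adversary cannot predict, does the work of continual updating.

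Several questions remain. Theorem~\ref{thm:blackbox} loses a factor $\sqrt{\ln(T)\ln(KT)}$ relative to the sequential regret. Can the dependence on $K$ in this factor be removed? That would give regret $\widetilde O(d^{3/2}\sqrt T+dT/B)$ for convex bandits. Our algorithm stores one weight per action and solves a minimax problem to find each bet, so it is not efficient when $K$ is exponentially large. It would be useful to have polynomial-time versions for linear and convex bandits. Finally, the payoffs in~\eqref{eq:payoffs} use the observed reward. Does the same additive bound hold in partial monitoring, where the reward is hidden?

\begin{thebibliography}{99}\small
\bibitem{altschuler} J.~Altschuler and K.~Talwar. Online learning over a finite action set with limited switching. In \emph{COLT}, 2018.
\bibitem{auer} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 32(1), 2002.
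\bibitem{bakhtiari} A.~Bakhtiari, K.~Jamieson, T.~Lattimore, and L.~Ratliff. Adversarial bandit convex optimization with $d^{3/2}\sqrt n$ regret. arXiv:2611.33531, 2026.
\bibitem{delay} N.~Cesa-Bianchi, C.~Gentile, and Y.~Mansour. Delay and cooperation in nonstochastic bandits. \emph{JMLR}, 20, 2019.
\bibitem{prod} N.~Cesa-Bianchi, Y.~Mansour, and G.~Stoltz. Improved second-order bounds for prediction with expert advice. \emph{Machine Learning}, 66, 2007.
\bibitem{chen} F.~Chen, D.~Foster, Y.~Han, J.~Qian, A.~Rakhlin, and Y.~Xu. Assouad, Fano, and Le Cam with interaction: A unifying lower bound framework and characterization for bandit learnability. In \emph{NeurIPS}, 2024.
\bibitem{dani} V.~Dani, T.~Hayes, and S.~Kakade. The price of bandit information for online optimization. In \emph{NeurIPS}, 2007.
\bibitem{dekel} O.~Dekel, J.~Ding, T.~Koren, and Y.~Peres. Bandits with switching costs: $T^{2/3}$ regret. In \emph{STOC}, 2014.
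\bibitem{ekmm} H.~Esfandiari, A.~Karbasi, A.~Mehrabian, and V.~Mirrokni. Regret bounds for batched bandits. In \emph{AAAI}, 2021. arXiv:1910.04959.
\bibitem{fan} K.~Fan. Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA}, 39, 1953.
\bibitem{fokkema} H.~Fokkema, D.~van der Hoeven, T.~Lattimore, and J.~Mayo. Online Newton method for bandit convex optimisation. arXiv:2406.06506, 2024.
\bibitem{fgh} D.~Foster, N.~Golowich, and Y.~Han. Tight guarantees for interactive decision making with the decision-estimation coefficient. In \emph{COLT}, 2023.
\bibitem{frss} D.~Foster, A.~Rakhlin, A.~Sekhari, and K.~Sridharan. On the complexity of adversarial decision making. In \emph{NeurIPS}, 2022.
\bibitem{gao} Z.~Gao, Y.~Han, Z.~Ren, and Z.~Zhou. Batched multi-armed bandits problem. In \emph{NeurIPS}, 2019.
\bibitem{dartboard} S.~Geulen, B.~V\"ocking, and M.~Winkler. Regret minimization for online buffering problems using the weighted majority algorithm. In \emph{COLT}, 2010.
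\bibitem{herbster} M.~Herbster and M.~Warmuth. Tracking the best expert. \emph{Machine Learning}, 32, 1998.
\bibitem{kalai} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{J. Comput. Syst. Sci.}, 71, 2005.
\bibitem{kingman} J.~F.~C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika}, 49, 1962.
\bibitem{lg} T.~Lattimore and A.~Gy\"orgy. Mirror descent and the information ratio. In \emph{COLT}, 2021.
\bibitem{exo} T.~Lattimore and C.~Szepesv\'ari. Exploration by optimisation in partial monitoring. In \emph{COLT}, 2020.
\bibitem{perchet} V.~Perchet, P.~Rigollet, S.~Chassang, and E.~Snowberg. Batched bandit problems. \emph{Ann. Statist.}, 44(2), 2016.
\bibitem{qiao} M.~Qiao and K.~Wu. Adversarially batched online learning. arXiv:2611.17500, 2026.
\bibitem{ruan} Y.~Ruan, J.~Yang, and Y.~Zhou. Linear bandits with limited adaptivity and learning distributional optimal design. In \emph{STOC}, 2021.
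\bibitem{russo} D.~Russo and B.~Van Roy. An information-theoretic analysis of Thompson sampling. \emph{JMLR}, 17, 2016.
\bibitem{weinberger} M.~Weinberger and E.~Ordentlich. On delayed prediction of individual sequences. \emph{IEEE Trans. Inf. Theory}, 48(7), 2002.
\bibitem{xiong} N.~Xiong, Z.~Wang, and Z.~Yang. A general framework for sequential decision-making under adaptivity constraints. In \emph{ICML}, 2024.
\end{thebibliography}

\end{document}
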